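\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[letterpaper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbf{F}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\Gam}{\Gamma}
\newcommand{\ff}{\stackrel{*}{\le}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Occ}{Occ}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{Free Factors, Whitehead Graphs and Random Affine Maps}
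\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $H$ be a finitely generated subgroup of the free group $\F_k$. Puder proved that when $\rk(H)\ge k-1$, the subgroup $H$ is a free factor if and only if it is measure preserving on all finite groups. Puder and Parzanchevski later removed the restriction on the rank.

We give a short, self-contained proof, valid in every rank, which uses only linear algebra over the field with two elements. If $H$ is not a free factor, we exhibit a finite group on which it fails to preserve measure: the affine group of the cycle space of a Whitehead graph.

We also give a short proof of Puder's criterion for free factors in terms of Stallings core graphs.
\end{abstract}

\section{Introduction}

Fix a free group $\F_k$ with basis $X=\{x_1,\ldots,x_k\}$. The members of the various bases of $\F_k$ are its \emph{primitive} elements. A subgroup $H$ of a free group $J$ is a \emph{free factor}, written $H\ff J$, when a basis of $H$ is part of a basis of $J$.

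A homomorphism from $\F_k$ to a finite group $G$ may take arbitrary values on a basis. Hence a uniformly random $\alpha\in\Hom(\F_k,G)$ sends the members of any basis to independent uniform elements of $G$. In particular, free factors have the following property.

\begin{defn}
A finitely generated $H\le\F_k$ is \emph{measure preserving} if, for each finite group $G$, the restriction to $H$ of a uniformly random $\alpha\in\Hom(\F_k,G)$ is uniform in $\Hom(H,G)$. In terms of a basis $w_1,\ldots,w_r$ of $H$, this says that $(\alpha(w_1),\ldots,\alpha(w_r))$ is uniform in $G^r$. A word $w$ is measure preserving if $\alpha(w)$ is uniform in every finite $G$.
\end{defn}

The main purpose of this paper is a simple proof of the converse.

\begin{thm}[\cite{Pud14} for $\rk(H)\ge k-1$, \cite{PP15} in general]\label{thm:main}
For every finitely generated $H\le\F_k$,
\[
H\ff\F_k\iff H\text{ is measure preserving}.
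\]
In particular, a word is primitive if and only if it is measure preserving.
\end{thm}

Three proofs of the general statement, or of its profinite form, are known to us. Puder's argument \cite[Theorem 1.5]{Pud14} studies the number of common fixed points of $\alpha(H)$ in $S_n$, through an expansion over the quotients of the core graph of $H$. Puder and Parzanchevski \cite{PP15} carried this approach to all ranks by means of random coverings and M\"obius inversions. Wilton \cite{Wil18} derived the profinite form, for words and multiwords, from his construction of surface subgroups in graphs of free groups. Garrido and Jaikin-Zapirain \cite{GJ23} treated all finitely generated virtually free groups, combining a flatness theorem for completed group algebras with the decomposition theory of Dicks and Dunwoody. Their method is developed further in \cite{JSZ26}.

Our argument needs none of these tools. Let $K$ be the field with two elements, and let $\Aff(V)$ be the group of invertible affine maps of a $K$-vector space $V$. We prove the following effective statement.

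\begin{thm}\label{thm:affine}
Let $w_1,\ldots,w_r\in\F_k$ be non-trivial reduced words of total length $L$ which are not $r$ distinct members of a basis of $\F_k$. Let $n\ge L+r$, and let $\alpha\in\Hom(\F_k,\Aff(K^n))$ be uniformly random. Then
\[
\Prob\big[\alpha(w_1),\ldots,\alpha(w_r)\text{ all fix }0\big]>2^{-nr}.
\]
\end{thm}

For $r$ independent uniform elements of $\Aff(K^n)$ the probability is exactly $2^{-nr}$. So Theorem \ref{thm:main} follows by applying Theorem \ref{thm:affine} to a basis of $H$. (The word $1$ is neither primitive nor measure preserving.)

The proof has three steps. After a change of basis, no letter is a cut vertex of the Whitehead graph of the words. Next, the probability above is at least $2^{-nr}$ for \emph{every} choice of the linear parts of $\alpha$, so a single degenerate choice makes the inequality strict. Finally, the absence of cut vertices lets $\F_k$ act on the cycle space of the Whitehead graph, and this action is a degenerate choice.

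The argument in \cite{Pud14} rests on a second theorem, which recognizes free factors from core graphs. We do not need it for Theorem \ref{thm:main}, but it too has a short proof. Here $\Gam_X(H)$ is the core graph of $H$, and $\rho_X(H,J)$ is the least number of steps of the form ``merge two vertices and fold'' that lead from $\Gam_X(H)$ to $\Gam_X(J)$.

\begin{thm}[{\cite[Theorem 1.1 and Corollary 3.6]{Pud14}}]\label{thm:rho}
Let $H\le J\le\F_k$ be finitely generated, and suppose that the morphism $\Gam_X(H)\to\Gam_X(J)$ is onto. Then $\rho_X(H,J)$ is the least number of elements that generate $J$ together with $H$. In particular,
\[
H\ff J\iff\rho_X(H,J)=\rk(J)-\rk(H).
\]
\end{thm}

\begin{rem}
Several ingredients are borrowed. The first step is Whitehead's reduction at a cut vertex \cite{Whi36} (see also \cite{Sta99,Dic14}), which we prove in full. Whitehead graphs without cut vertices are also the starting point of \cite{Wil18}. The linear map in the second step is a Fox Jacobian evaluated in a representation. The use of Fox derivatives to recognize bases and their subsets goes back to Birman \cite{Bir73} and Umirbaev \cite{Umi94}, and derivations are central in \cite{GJ23}. In the third step we complete partial linear maps to invertible ones, much as M.~Hall \cite{Hal49} completes partial permutations. For linear structures of this kind in the study of word measures, see \cite{EPS24,Sho26}. What is new, as far as we know, is the action on the cycle space and the resulting proof of Theorem \ref{thm:affine}.

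The phenomenon behind Theorem \ref{thm:rho} was found earlier by Silva and Weil \cite{SW08}. Our proof watches a subgraph during a sequence of Stallings folds, as Bestvina and Bridson do for free factors of corank one \cite[Proposition 2.3]{BB23}.
\end{rem}

\begin{rem}
The earlier proofs give information that ours does not. We do not show that the symmetric groups suffice to detect free factors, nor do we recover the fixed point asymptotics of \cite{Pud14,PP15} or the virtually free case of \cite{GJ23}.
\end{rem}

Sections \ref{sec:whitehead}, \ref{sec:affine} and \ref{sec:cycle} carry out the three steps, and together they form a complete proof of Theorems \ref{thm:main} and \ref{thm:affine}. Section \ref{sec:core}, which is independent of them, proves Theorem \ref{thm:rho}. Section \ref{sec:profinite} records the profinite consequences, and the appendix works out an example.

\section{Whitehead Graphs and their Cut Vertices}\label{sec:whitehead}

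Let $\w=(w_1,\ldots,w_r)$ be a tuple of non-trivial reduced words, and let $|\w|$ be their total length. The elements of $X\cup X^{-1}$ are called \emph{letters}. A word $y_1\cdots y_\ell$ has $\ell+1$ \emph{gaps} $e_0,\ldots,e_\ell$: one before the word, one after it, and one between each two consecutive letters.

\begin{defn}
The \emph{Whitehead graph} $W=W(\w)$ has vertex set $X\cup X^{-1}\cup\{*\}$ and one undirected edge for each gap of each $w_i$. The gap $e_j$ of $w_i=y_1\cdots y_\ell$ joins $y_j^{-1}$ to $y_{j+1}$, where the symbols $y_0^{-1}$ and $y_{\ell+1}$ both stand for $*$. A letter $a$ is a \emph{cut vertex} if two of its neighbors lie in different connected components of $W-a$.
\end{defn}

Thus $W$ has $|\w|+r$ edges. It may be disconnected and have parallel edges. It has no loops, because the words are reduced and non-trivial.

\begin{lem}[Whitehead]\label{lem:whitehead}
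If some letter is a cut vertex of $W(\w)$, then $|\varphi(\w)|<|\w|$ for some $\varphi\in\Aut(\F_k)$.
\end{lem}

\begin{proof}
Let $a$ be that letter. At least two components of $W-a$ contain a neighbor of $a$, so one of them, $C$, does not contain $a^{-1}$. For a vertex $v$ of $W$, put $c(v)=a$ if $v\in C$, and $c(v)=1$ otherwise. The rule
\[
\psi(y)=c(y)\,y\,c(y^{-1})^{-1}\qquad(y\in X\cup X^{-1})
\]
respects inverses, fixes $a$, and multiplies each other letter on its two sides by powers of $a$. It therefore defines an automorphism. Let $\varphi(u)=c(*)^{-1}\psi(u)\,c(*)$. For $w_i=y_1\cdots y_\ell$ we get
\[
\varphi(w_i)=d_0\,y_1\,d_1\cdots y_\ell\,d_\ell,\qquad d_j=c(y_j^{-1})^{-1}\,c(y_{j+1}).
\]
Here $d_j=1$ unless the edge $e_j$ has exactly one end in $C$, and then its other end is $a$. If that end is $y_{j+1}$, then $d_j=a^{-1}$ cancels $y_{j+1}=a$. If it is $y_j^{-1}$, then $d_j=a$ cancels $y_j=a^{-1}$. No position is canceled twice, since only $a$ is canceled from the left and only $a^{-1}$ from the right. So the total length drops by at least the number of edges between $a$ and $C$, which is positive.
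\end{proof}

\section{Random Affine Maps}\label{sec:affine}

Let $V$ be a finite-dimensional $K$-vector space. All maps in $\Aff(V)$ act on the right. A homomorphism $\alpha:\F_k\to\Aff(V)$ amounts to a choice of linear parts $A=(A_x)\in\GL(V)^X$ and translation parts $b=(b_x)\in V^X$, with
\[
v\cdot\alpha(x)=vA_x+b_x\qquad(x\in X).
\]
For fixed $A$, define
\[
T_A:V^X\to V^r,\qquad T_A(b)=\big(0\cdot\alpha(w_1),\ldots,0\cdot\alpha(w_r)\big).
\]
Both $v\cdot\alpha(x)$ and $v\cdot\alpha(x^{-1})=(v-b_x)A_x^{-1}$ are linear in the pair $(v,b)$. Hence $T_A$ is linear.

\begin{lem}\label{lem:count}
For a uniformly random $\alpha\in\Hom(\F_k,\Aff(V))$,
\[
\Prob\big[\alpha(w_1),\ldots,\alpha(w_r)\text{ all fix }0\big]\ge|V|^{-r}.
\]
The inequality is strict if $T_A$ fails to be onto for at least one $A$.
\end{lem}

\begin{proof}
Given $A$, the vector $b$ is uniform in $V^X$, and the event is $b\in\ker T_A$. Its conditional probability is $1/|\im T_A|\ge|V|^{-r}$, with equality only if $T_A$ is onto. Now average over the finitely many choices of $A$.
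\end{proof}

\section{The Cycle Space of the Whitehead Graph}\label{sec:cycle}

Let $Z$ be the cycle space of $W=W(\w)$ over $K$. It consists of the functions $z:E(W)\to K$ whose values on the edges at each vertex add up to $0$. We show that $V=Z$ admits linear parts for which $T_A$ is not onto.

For $x\in X$, let $\Occ(x)$ be the set of \emph{occurrences} of $x$, that is, the positions in $w_1,\ldots,w_r$ that hold $x$ or $x^{-1}$. If $p\in\Occ(x)$ is the $j$-th position of $w_i=y_1\cdots y_\ell$, we name the two gaps next to it by
\begin{equation}\label{eq:pm}
(p^+,p^-)=\begin{cases}(e_{j-1},e_j)&\text{if }y_j=x,\\ (e_j,e_{j-1})&\text{if }y_j=x^{-1}.\end{cases}
\end{equation}
By the definition of $W$, as $p$ runs over $\Occ(x)$, the gap $p^+$ runs once over the edges at the vertex $x$, and $p^-$ runs once over the edges at $x^{-1}$.

\begin{claim}\label{clm:action}
Assume that no letter is a cut vertex of $W$. Then for each $x\in X$ there is $A_x\in\GL(Z)$ such that
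\begin{equation}\label{eq:shift}
(zA_x)(p^-)=z(p^+)\qquad\text{for all }z\in Z,\ p\in\Occ(x).
\end{equation}
\end{claim}

\begin{proof}
Let $U\le K^{\Occ(x)}$ be the space of vectors with coordinate sum $0$. By the definition of $Z$ we have two linear maps
\[
P^+,P^-:Z\to U,\qquad P^\pm(z)=\big(z(p^\pm)\big)_{p\in\Occ(x)}.
\]
Take two distinct edges at $x$. Since $x$ is not a cut vertex, their other ends are joined by a simple path in $W-x$, possibly of length zero. So there is a cycle that uses these two edges and no other edge at $x$, and its indicator function lies in $Z$. Thus the image of $P^+$ contains every vector with exactly two non-zero coordinates. These span $U$, so $P^+$ is onto. The same argument at $x^{-1}$ shows that $P^-$ is onto.

Lift a basis of $U$ through $P^+$ and append a basis of $\ker P^+$, to obtain a basis of $Z$. Do the same with $P^-$. The map $A_x$ that takes the first basis to the second satisfies $P^-(zA_x)=P^+(z)$, which is \eqref{eq:shift}.
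\end{proof}

\begin{prop}\label{prop:degenerate}
Assume that no letter is a cut vertex of $W$, and that some $x\in X$ has at least two occurrences. Then for the maps $A=(A_x)$ of Claim \ref{clm:action}, $T_A:Z^X\to Z^r$ is not onto.
\end{prop}

\begin{proof}
Let $f_i$ be the last gap of $w_i$, and consider the linear functional
\[
\lambda:Z^r\to K,\qquad\lambda(v_1,\ldots,v_r)=v_1(f_1)+\cdots+v_r(f_r).
\]
We show that $\lambda$ vanishes on the image of $T_A$, and that $\lambda\ne0$.

Fix $b\in Z^X$, and let $\alpha$ be the homomorphism given by $A$ and $b$. Follow the point $0$ along $w_i=y_1\cdots y_\ell$ by setting $z_j=0\cdot\alpha(y_1\cdots y_j)$, with $z_0=0$. Let $p\in\Occ(x)$ be the $j$-th position. Then $z_j=z_{j-1}A_x+b_x$ if $y_j=x$, and $z_{j-1}=z_jA_x+b_x$ if $y_j=x^{-1}$. Evaluate this equality at the edge $p^-$. By \eqref{eq:pm} and \eqref{eq:shift}, in both cases
\[
z_{j-1}(e_{j-1})+z_j(e_j)=b_x(p^-).
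\]
When we add over $j$, the left side telescopes to $z_\ell(f_i)$. Adding over $i$ as well gives
\[
\lambda\big(T_A(b)\big)=\sum_{x\in X}\ \sum_{p\in\Occ(x)}b_x(p^-)=0,
\]
because the inner sum adds up the values of $b_x\in Z$ on the edges at $x^{-1}$.

Call a gap \emph{live} if some element of $Z$ is non-zero on it. By \eqref{eq:shift} and the invertibility of $A_x$, the gap $p^+$ is live if and only if $p^-$ is. So the gaps of a given word are either all live or all not. Some $x$ has two occurrences, so there are two edges at $x$, and as we saw they lie on a cycle. Hence some gap is live. Then some $f_i$ is live, and $\lambda\ne0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:affine}}

For $\varphi\in\Aut(\F_k)$, the map $\alpha\mapsto\alpha\circ\varphi$ permutes $\Hom(\F_k,\Aff(K^n))$. So replacing $\w$ by $\varphi(\w)$ changes neither the probability in the theorem nor the fact that $\w$ is not part of a basis. We may therefore assume that $\w$ is a shortest tuple in its $\Aut(\F_k)$-orbit, and then $|\w|\le L$. By Lemma \ref{lem:whitehead}, no letter is a cut vertex of $W(\w)$.

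Suppose that every $x\in X$ had at most one occurrence. Choose one generator occurring in each $w_i$. Then $w_i$ is its chosen generator, or the inverse of it, multiplied on both sides by words in the unchosen generators. Replacing each chosen generator by its $w_i$ thus yields a basis, contrary to the hypothesis.

Hence Proposition \ref{prop:degenerate} provides $A\in\GL(Z)^X$ with $T_A$ not onto. Since $\dim Z\le|\w|+r\le n$, we can write $K^n=Z\oplus Z'$ and extend each $A_x$ by the identity on $Z'$. The new map $T_A$ is the direct sum of the old one and a map $(Z')^X\to(Z')^r$, so it is not onto either. Lemma \ref{lem:count} completes the proof. \qed

\section{Core Graphs and Immediate Quotients}\label{sec:core}

In this section a \emph{graph} is finite, connected and pointed, and its edges are directed and labeled by $X$. Morphisms preserve all of this structure. The \emph{subgroup of a graph} consists of the elements of $\F_k$ read along closed paths at the basepoint. A \emph{fold} takes two equally labeled edges with a common origin, or with a common terminus, and identifies them along with their other ends. Call a graph \emph{trim} if each edge lies on a closed path at the basepoint that spells a reduced word. The image of a trim graph under a morphism is trim.

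We use the following standard facts \cite{Sta83,KM02}.
\begin{enumerate}
\item[(a)] Each finitely generated $H\le\F_k$ is the subgroup of a unique trim graph that admits no fold, its \emph{core graph} $\Gam_X(H)$. If $H\le J$, there is a unique morphism $\Gam_X(H)\to\Gam_X(J)$.
\item[(b)] Folds do not change the subgroup. So a trim graph, folded for as long as possible, becomes the core graph of its subgroup.
\item[(c)] Merging two vertices $v,v'$ adjoins the generator $q_vq_{v'}^{-1}$ to the subgroup, where $q_v$ and $q_{v'}$ are read along any paths from the basepoint to $v$ and $v'$.
\end{enumerate}
Following \cite{Pud14}, an \emph{immediate quotient} of a core graph is the result of merging two distinct vertices and then folding for as long as possible. So $\rho_X(H,J)$ is the length of a shortest chain of immediate quotients from $\Gam_X(H)$ to $\Gam_X(J)$.

\subsection{Proof of Theorem \ref{thm:rho}}

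Let $J=\langle H,u_1,\ldots,u_t\rangle$ with $t$ as small as possible. By (b) and (c), an immediate quotient adjoins one generator, so $\rho_X(H,J)\ge t$.

For the reverse inequality, attach to $\Gam_X(H)$ at its basepoint $t$ circles spelling the reduced words $u_1,\ldots,u_t$. The resulting graph $\Lambda_0$ is trim, so there is a sequence of folds
\[
\Lambda_0\to\Lambda_1\to\cdots\to\Lambda_m=\Gam_X(J).
\]
Let $\Gam_i$ be the image of $\Gam_X(H)$ in $\Lambda_i$, let $H_i$ be its subgroup, and put
\[
\delta_i=\big|E(\Lambda_i)\setminus E(\Gam_i)\big|-\big|V(\Lambda_i)\setminus V(\Gam_i)\big|.
\]
Then $\delta_0=t$. By hypothesis $\Gam_m=\Lambda_m$, so $\delta_m=0$ and $H_m=J$. Suppose that the fold $\Lambda_i\to\Lambda_{i+1}$ identifies the edges $e,e'$ and their other ends $v,v'$. There are three cases.
\begin{itemize}
\item Both edges lie in $\Gam_i$. Then $\Gam_i\to\Gam_{i+1}$ is a fold, so $H_{i+1}=H_i$, and $\delta_{i+1}=\delta_i$.
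\item One of the edges is outside $\Gam_i$, and $v,v'$ are distinct vertices of $\Gam_i$. Then $\Gam_{i+1}$ is $\Gam_i$ with $v$ and $v'$ merged. One outside edge and no outside vertex is lost, so $\delta_{i+1}=\delta_i-1$.
\item In the remaining case $\Gam_i\to\Gam_{i+1}$ is an isomorphism, so $H_{i+1}=H_i$. One outside edge and at most one outside vertex is lost, so $\delta_{i+1}\le\delta_i$.
\end{itemize}
Hence the second case arises at most $t$ times, and only then can $H_i$ change. In that case the trim graph $\Gam_i$ folds onto $\Gam_X(H_i)$. By (c), merging the images of $v$ and $v'$ there gives a graph with subgroup $H_{i+1}$. So $\Gam_X(H_{i+1})$ is either $\Gam_X(H_i)$ or an immediate quotient of it. This proves $\rho_X(H,J)\le t$.

Finally, $t\ge\rk(J)-\rk(H)$, with equality if $H\ff J$. Conversely, if equality holds, then a basis of $H$ together with $u_1,\ldots,u_t$ generates $J$ with $\rk(J)$ elements. Such a set is a basis, because free groups of finite rank are Hopfian \cite[Proposition I.3.5]{LS77}. So $H\ff J$. \qed

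\section{Consequences in the Profinite Topology}\label{sec:profinite}

Theorem \ref{thm:main} yields the following corollary, by the usual argument. It was obtained in \cite{Pud14} for $k=2$ and in \cite{PP15} for all $k$.

\begin{cor}
The primitive elements form a closed subset of $\F_k$ in the profinite topology. Moreover, an element of $\F_k$ that belongs to a basis of the free profinite group $\widehat{\F}_k$ is primitive in $\F_k$.
\end{cor}

\begin{proof}
If $w$ is not primitive, choose a finite group $G$ on which $\alpha(w)$ is not uniform. Let $N$ be the intersection of the kernels of all homomorphisms $\F_k\to G$, a normal subgroup of finite index. Each $w'\in wN$ satisfies $\alpha(w')=\alpha(w)$ for all $\alpha$. So the open set $wN$ contains no primitive element.

The homomorphisms $\F_k\to G$ correspond bijectively to the continuous homomorphisms $\widehat{\F}_k\to G$, and these may take arbitrary values on a basis of $\widehat{\F}_k$. So an element of $\F_k$ that lies in such a basis is measure preserving, and hence primitive.
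\end{proof}

By Theorem \ref{thm:affine}, for a non-primitive word of length $\ell\ge1$ one can take $G=\Aff(K^{\ell+1})$ in the first part of this proof.

\appendix

\section{An Example}

The word $w=x^2y^3$ preserves measure on every finite abelian group, since its exponents are coprime. Its gaps are the edges
\[
e_0=\{*,x\},\quad e_1=\{x^{-1},x\},\quad e_2=\{x^{-1},y\},\quad e_3,e_4=\{y^{-1},y\},\quad e_5=\{y^{-1},*\},
\]
where $e_3$ and $e_4$ are parallel. No letter is a cut vertex. The cycle space is
\[
Z=\big\{(s,s,s,t,s+t,s)\ \big|\ s,t\in K\big\},
\]
so $\Aff(Z)\cong S_4$. In the coordinates $(s,t)$, condition \eqref{eq:shift} is satisfied by $A_x=I$ and $(s,t)A_y=(s+t,s)$. Whatever the translation parts are, $\alpha(x)$ is a translation, so $\alpha(x)^2=1$. Also $I+A_y+A_y^2=0$, so $\alpha(y)^3=1$. Thus $T_A=0$. By Lemma \ref{lem:count}, $w$ does not preserve measure on $S_4$.

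\end{document}
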